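\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{main-theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle #1 \rangle}

\title[Sharp observational limits]{Sharp observational limits for wave packets in white noise}
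\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pseudodifferential operator on $\RR^d$ is observed through its matrix elements, corrupted by one realization of a white noise of Sobolev index $\beta$. Caro and Mero\~no recovered the homogeneous terms of its symbol of order larger than $2\beta-1/2$, with $\beta$ and the orders known. This paper shows that wave packets with a fixed centre and frequencies in a $k$-dimensional subspace recover all terms of order at least $2\beta-k/2$, with no knowledge of $\beta$ or of the orders. For a radial profile no procedure based on these wave packets goes further, and for $k=d$ no procedure at all does. For translation invariant families of wave packets the limit is given by an integral test. Finally, symbols of type $(\rho,\delta)$ with no homogeneous expansion are recovered modulo every order larger than $2\beta-(\rho-\delta)d/2$, and this is also sharp.
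\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper determines how much of an \textit{observable}
\[
Pf(x)=\frac1{(2\pi)^{d/2}}\int_{\RR^d}e^{ix\cdot\xi}a(x,\xi)\widehat f(\xi)\,\dd\xi
\]
can be recovered with probability one from noisy measurements, in the model of Caro and Mero\~no \cite{CM}. Here $d\ge1$ and $\widehat f$ is the unitary Fourier transform. The \textit{measurement} attached to two \textit{states} $f,g$ in the Schwartz class is
\[
\cN_P(f,g)=(f|Pg)+\mathcal E_\beta(\overline f,g),\qquad (f|g)=\int_{\RR^d}\overline f g .
\]
The \textit{error} $\mathcal E_\beta(\overline f,g)$ is the value at $\overline f\otimes g$ of a complex Gaussian white noise on $H^\beta(\RR^d)\otimes H^\beta(\RR^d)$, where $\beta\in\RR$; see Section~\ref{sec:filter}. Its variance is $\norm f_{H^\beta}^2\norm g_{H^\beta}^2$. Only one realization of the noise is available. We abbreviate $\cN_P(f)=\cN_P(f,f)$.

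Let $\br\xi=(1+|\xi|^2)^{1/2}$, and let $S^m_{\rho,\delta}$ be the class of smooth functions with
\begin{equation}\label{eq:class}
|\partial_x^\alpha\partial_\xi^\nu a(x,\xi)|\le C_{\alpha,\nu}\br\xi^{m+\delta|\alpha|-\rho|\nu|}
\end{equation}
for all multi-indices $\alpha,\nu$. A symbol $q\in S^\mu_{1,0}$ is \textit{homogeneous of order} $\mu$ if $q(x,t\xi)=t^\mu q(x,\xi)$ for $|\xi|\ge1/2$ and $t\ge1$. In the first three theorems $a$ has a \textit{homogeneous expansion} $a\sim\sum_j a_j$. This means that $a_j$ is homogeneous of order $m_j$, that $m_j$ decreases strictly to $-\infty$, and that $a-\sum_{i<j}a_i\in S^{m_j}_{1,0}$ for every $j\ge1$. We write $P_j$ for the operator with symbol $a-\sum_{i<j}a_i$. Once $a_1,\dots,a_{j-1}$ are known, $\cN_{P_j}$ can be computed from $\cN_P$.

The \textit{wave packet} with centre $y\in\RR^d$, frequency $p\in\RR^d$ and concentration $t>0$ is
\[
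f_{y,p,t}(x)=t^{d/2}\chi(t(x-y))e^{i(x-y)\cdot p}.
\]
As in \cite{CM}, the profile satisfies $\norm\chi_{L^2}=1$, and $\widehat\chi$ is smooth, nonnegative, supported in the open unit ball and equal to its maximum on the ball of radius $1/2$. These are the wave packets of \cite{CM}, where $|p|$ is written as $t^\lambda$ with $\lambda>1$.

Fix $x_0\in\RR^d$ and a unit vector $\xi_0$. Theorem 1 of \cite{CM} recovers $a_j(x_0,\xi_0)$ almost surely from the measurements $\cN_{P_j}(f_{x_0,t^\lambda\xi_0,t})$ with $\lambda\ge2$, provided that $m_j>2\beta-1/2$ and that $\beta$ and the orders are known. Our first theorem enlarges this range and dispenses with that knowledge.

Let $E\subset\RR^d$ be a subspace of dimension $k\in\{1,\dots,d\}$ containing $\xi_0$, and let $\ZZ_E$ be the lattice generated by an orthonormal basis of $E$. For large $N\in\NN$ put $R_N=\exp(N^{2k+1})$ and
\[
\Lambda_N=\Big\{p\in2N\ZZ_E: R_N\le|p|\le R_N^2,\ \Big|\frac p{|p|}-\xi_0\Big|\le\frac1N\Big\},\qquad S_N=\sum_{p\in\Lambda_N}|p|^{-k}.
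\]
For $s\in\RR$ consider the finite average
\[
A_{N,j}(s)=\frac1{S_N}\sum_{p\in\Lambda_N}|p|^{-k-s}\,\cN_{P_j}(f_{x_0,p,N}).
\]

\begin{main-theorem}\label{thm:1}
There is an event of probability one on which the following holds for every observable $P$ with a homogeneous expansion.
\begin{enumerate}[label=(\alph*)]
\item For every $j$ and every $s\ge2\beta-k/2$,
\[
\lim_{N\to\infty}A_{N,j}(s)=\begin{cases}0&\text{if }s>m_j,\\ a_j(x_0,\xi_0)&\text{if }s=m_j,\end{cases}
\]
while $|A_{N,j}(s)|\to\infty$ if $s<m_j$ and $a_j(x_0,\xi_0)\ne0$.
\item Let $u_n=\cN_P(f_{x_0,4n\xi_0,2})$ and $\Delta u_n=u_{n+1}-u_n$. Then
\[
2\beta=\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac{\log|\Delta^\ell u_n|}{\log n}.
\]
\end{enumerate}
\end{main-theorem}

The theorem is used as follows. Discard the terms $a_j$ that vanish for $|\xi|\ge1/2$, and let $(x_0,\xi_0)$ run through a countable dense set, with a $k$-dimensional subspace $E$ for each point. First read $\beta$ from (b). Suppose that $a_1,\dots,a_{j-1}$ have been found. By (a), the numbers $s\ge2\beta-k/2$ for which $A_{N,j}(s)\not\to0$ at some point of the dense set form the interval $[2\beta-k/2,m_j]$. If there are none, no term of order at least $2\beta-k/2$ is left, and we stop. Otherwise the largest one is $m_j$, and the limits at $s=m_j$ give $a_j$ for $|\xi|\ge1/2$ by continuity and homogeneity. The values for $|\xi|<1/2$ play no role. With $k=d$ we obtain all the terms with
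\[
m_j\ge2\beta-d/2
\]
together with their orders. In particular a differential operator is completely recovered when $\beta\le d/4$, where \cite{CM} needs $\beta<1/4$.

Theorem 2 of \cite{CM} shows that the two formulas of that paper fail for $m_j\le2\beta-1/2$, whatever the fixed value of $\lambda$. It leaves open what other procedures can do. Theorem~\ref{thm:1} with $k=1$ shows that the same wave packets do reach $m_j=2\beta-1/2$ when $\lambda$ is allowed to vary. To state limits valid for all procedures, we say that the order $\mu$ is \textit{hidden} from a family of measurements at $(x_0,\xi_0)$ if there is an operator $Q$ with these two properties:
\begin{itemize}
\item its symbol $q$ is homogeneous of order $\mu$, and $q(x_0,\xi_0)=1$;
\item for every $P$, the joint laws of these measurements for $P$ and for $P+Q$ are mutually absolutely continuous.
\end{itemize}
Suppose that $m_j$ is hidden and that a sequence of functions of the measurements converges in probability to $a_j(x_0,\xi_0)$ under $P$. Then it has the same limit under $P+Q$, where the correct value is $a_j(x_0,\xi_0)+1$. So this value cannot be recovered, even if $\beta$, the orders and all the other terms are known.

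\begin{main-theorem}\label{thm:2}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every order $\mu<2\beta-d/2$ is hidden at $(x_0,\xi_0)$ from the family of all measurements $\cN_P(f,g)$.
\item Let $\chi$ be radial, $k<d$ and $\lambda_0>1$. Every order $\mu<2\beta-k/2$ is hidden at $(x_0,\xi_0)$ from the family
\[
\{\cN_P(f_{x_0,p,t}): p\in E,\ p\cdot\xi_0\ge|p|/2,\ 1\le t\le|p|^{1/\lambda_0}\}.
\]
\end{enumerate}
\end{main-theorem}

Thus Theorem~\ref{thm:1} with $k=d$ recovers every order that can be recovered. For $k=1$ and $\lambda_0=2$, the family in (b) contains all the measurements used at $(x_0,\xi_0)$ in \cite[Theorem 1]{CM}. For a radial profile and in any dimension, this family determines $a_j(x_0,\xi_0)$, given the preceding terms, if and only if $m_j\ge2\beta-1/2$.

The limit changes if the centre is allowed to move. In that case it can be computed for any profile and for very general sets of frequencies.

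\begin{main-theorem}\label{thm:3}
Let $\lambda_0>1$, and let $\cS$ be any set of pairs $(p,t)$ with $1\le t\le|p|^{1/\lambda_0}$. Let $U$ be the union of the open balls $B(p,t)$ with $(p,t)\in\cS$. Consider the condition
\begin{equation}\label{eq:test}
\int_{U\cap V}\br\xi^{2m_j-4\beta}\,\dd\xi=\infty\quad\text{for every open cone }V\ni\xi_0 .
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item Suppose that \eqref{eq:test} holds and that $t\to\infty$ as $|p|\to\infty$ in $\cS$. Then $a_j(x_0,\xi_0)$ is an almost sure limit of weighted averages of $\cN_{P_j}(f_{y,p,t})$ over $y\in\RR^d$ and $(p,t)\in\cS$. The weights depend on $P$ only through $m_j$.
\item If \eqref{eq:test} fails, the order $m_j$ is hidden from these measurements at $(x_0,\xi_0)$.
\end{enumerate}
\end{main-theorem}

For example, fix one $\lambda>1$ and take all $p\in E$ with $|p|=t^\lambda$, $t\ge1$. The part of $U\cap V$ in $R\le|\xi|\le2R$ has measure comparable to $R^{k+(d-k)/\lambda}$ for large $R$. Hence the exact range is
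\[
m_j\ge2\beta-\frac k2-\frac{d-k}{2\lambda}.
\]
We have not been able to remove the radial symmetry from Theorem~\ref{thm:2}(b). For a general profile, Theorem~\ref{thm:3}(b) gives its conclusion for $\mu<2\beta-k/2-(d-k)/(2\lambda_0)$. It also hides every $\mu<2\beta-k/2$ from the wave packets in the averages $A_{N,j}$, since these have $t\le\log|p|$.

The last theorem removes the hypothesis of a homogeneous expansion.

\begin{main-theorem}\label{thm:4}
Let $0\le\delta<\rho\le1$ and $\mu_*=2\beta-(\rho-\delta)d/2$.
\begin{enumerate}[label=(\alph*)]
\item Fix $\lambda$ with $\delta<1/\lambda<\rho$. From the measurements $\cN_P(f_{y,p,t})$ with $|p|=t^\lambda$ one can construct a function $\widetilde a$ such that almost surely, for every $m\in\RR$ and every $a\in S^m_{\rho,\delta}$,
\[
\widetilde a\in S^m_{\rho,\delta}\qquad\text{and}\qquad\br x^{-1}(\widetilde a-a)\in S^\mu_{\rho,\delta}\quad\text{for all }\mu>\mu_* .
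\]
\item Let $m>\mu_*$, and for each $\xi$ let $\widetilde a(x_0,\xi)$ be any measurable function of all the measurements $\cN_P(f,g)$. Then there is $a\in S^m_{\rho,\delta}$ for which, almost surely,
\[
\sup_\xi\,\br\xi^{-\mu_*}|\widetilde a(x_0,\xi)-a(x_0,\xi)|=\infty .
\]
\end{enumerate}
\end{main-theorem}

The construction in (a) does not use $m$. It uses $\beta$, but Theorem~\ref{thm:1}(b) will be proved for these symbols too. For $(\rho,\delta)=(1,0)$ the critical order is again $2\beta-d/2$. It is reached when there is a homogeneous expansion, and it cannot be reached in general without one.

The recovery results rest on the independence of the errors of wave packets with disjoint spectra, which takes the place of the ergodicity lemma of \cite{CM}. Theorem~\ref{thm:4}(a) also uses the thresholding method of Donoho and Johnstone \cite{DJ}. Orders are shown to be hidden by means of the Cameron--Martin theorem. This is a standard application in Theorem~\ref{thm:2}(a), where $Q$ is a Hilbert--Schmidt operator from $H^\beta$ to $H^{-\beta}$. In Theorem~\ref{thm:2}(b) it need not be, and we have to build a Hilbert--Schmidt operator that produces exactly the same signal as $Q$ on a continuum of wave packets. We do so with exponentials of complex frequency, in the spirit of Calder\'on \cite{C}.

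The noise model comes from the work of Caro and Garc\'ia \cite{CG} on the Calder\'on problem, where an average over the frequency is used to filter the noise. Caro, Lai, Lin and Zhou \cite{CLLZ} applied it to electromagnetism and elasticity, and \cite{CM} is the closest predecessor of the present paper. Almost sure recovery of general sequences in white noise was studied by Lev, Peled and Peres \cite{LPP}. They also use random signals to prove impossibility, as we do in Theorem~\ref{thm:4}(b). Abraham and Nickl \cite{AN} treat the Calder\'on problem as the noise level tends to zero, and Chen and Sanz-Alonso \cite{CS} estimate pseudodifferential operators from a growing number of independent samples. Those two regimes differ from ours, where the noise is fixed.

Section~\ref{sec:ideal} describes the signal produced by wave packets. Section~\ref{sec:filter} defines the noise and proves the recovery statements, and Section~\ref{sec:hide} proves their sharpness.

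We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the running variables and indices, and $A\simeq B$ if also $B\lesssim A$. Constants in estimates of the noise never depend on $P$.

\section{Reading a symbol from ideal data}\label{sec:ideal}

The Fourier transform of a wave packet is
\begin{equation}\label{eq:ft}
\widehat f_{y,p,t}(\xi)=t^{-d/2}e^{-i\xi\cdot y}\,\widehat\chi((\xi-p)/t),
\end{equation}
which is supported in $B(p,t)$. The substitutions $x=y+z/t$ and $\xi=p+t\eta$ give
\begin{equation}\label{eq:signal}
(f_{y,p,t}|Pf_{y,p,t})=\iint a(y+z/t,\,p+t\eta)\,\kappa(z,\eta)\,\dd z\,\dd\eta,
\end{equation}
where $\kappa(z,\eta)=(2\pi)^{-d/2}\overline{\chi(z)}\widehat\chi(\eta)e^{iz\cdot\eta}$. This function decreases rapidly in $z$, vanishes for $|\eta|\ge1$ and has integral $\norm\chi_{L^2}^2=1$. The first lemma is a uniform version of \cite[Proposition 2.2]{CM}.

\begin{lemma}\label{lem:signal}
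Let $a$ have a homogeneous expansion. Uniformly for $y\in\RR^d$ and $1\le t\le|p|/2$,
\[
|p|^{-m_j}(f_{y,p,t}|P_jf_{y,p,t})=a_j(y,p/|p|)+O\big(t^{-1}+t/|p|+|p|^{m_{j+1}-m_j}\big).
\]
\end{lemma}

\begin{proof}
For $|\eta|\le1$ we have $|p|/2\le|p+t\eta|\le2|p|$. So the symbol of $P_j$ at $(y+z/t,p+t\eta)$ equals
\[
|p|^{m_j}a_j\big(y+z/t,(p+t\eta)/|p|\big)+O(|p|^{m_{j+1}}).
\]
Insert this in \eqref{eq:signal} and use that $a_j$ is Lipschitz on $\RR^d\times\{|\xi|\le2\}$.
\end{proof}

For general symbols we regard \eqref{eq:signal} as a transform of $a$. Let $0\le\delta<\gamma<\rho\le1$. Choose $R_0\ge2$ such that $|p|^\gamma\le|p|/2$ for $|p|\ge R_0$, and a smooth function $\vartheta$ that vanishes for $|p|\le R_0$ and equals $1$ for $|p|\ge2R_0$. Set
\[
\cB c(y,p)=\vartheta(p)\iint c(y+|p|^{-\gamma}z,\,p+|p|^\gamma\eta)\,\kappa(z,\eta)\,\dd z\,\dd\eta,\qquad\cD=I-\cB .
\]
Let $\Sigma^m_{\rho,\delta}=\br xS^m_{\rho,\delta}$. This is the class defined by \eqref{eq:class} with an extra factor $\br x$ on the right.

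\begin{lemma}\label{lem:B}
Let $\varepsilon=\min(\gamma-\delta,\rho-\gamma)$. For every $m$, the operator $\cD$ maps $S^m_{\rho,\delta}$ into $S^{m-\varepsilon}_{\rho,\delta}$ and $\Sigma^m_{\rho,\delta}$ into $\Sigma^{m-\varepsilon}_{\rho,\delta}$.
\end{lemma}

\begin{proof}
For $0\le\theta\le1$, $|\eta|\le1$ and $|p|\ge R_0$ write
\[
c_\theta(y,p)=c(y+\theta|p|^{-\gamma}z,\,p+\theta|p|^\gamma\eta).
\]
The second argument has size comparable to $|p|$. For $|\nu|\ge1$, the derivative $\partial_p^\nu$ of the first argument is $O(|z||p|^{-\delta-\rho|\nu|})$, and that of the second is $O(|p|^{\rho-\rho|\nu|})$. By the chain rule, $c\mapsto c_\theta$ preserves the estimates of either class on $|p|\ge R_0$, with constants that grow polynomially in $z$. Apply this to $\nabla_xc$ and $\nabla_\xi c$ in the identity
\[
c_1-c=\int_0^1\big[|p|^{-\gamma}z\cdot(\nabla_xc)_\theta+|p|^\gamma\eta\cdot(\nabla_\xi c)_\theta\big]\,\dd\theta
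\]
and integrate against $\kappa$. It follows that $\cB c-\vartheta c$ has order $m-\varepsilon$. The remaining term $(1-\vartheta)c$ vanishes for large $|p|$.
\end{proof}

\section{Removing the noise from the measurements}\label{sec:filter}

Complex Gaussian variables are always understood to be centred and circularly symmetric. Thus $\PP\{|Z|>c\}=\exp(-c^2/\EE|Z|^2)$. We identify $H^\beta\otimes H^\beta$ with
\[
\cH=L^2\big(\RR^{2d},\br\xi^{2\beta}\br\zeta^{2\beta}\,\dd\xi\,\dd\zeta\big)
\]
through the Fourier transform and a reflection in the first variable. Then $\overline f\otimes g$ becomes
\[
[f,g](\xi,\zeta)=\overline{\widehat f(\xi)}\,\widehat g(\zeta).
\]
The white noise is a linear map $\WW$ from $\cH$ to complex Gaussian variables with $\EE(\overline{\WW T}\,\WW T')=(T|T')_\cH$, and the measurements are
\[
\cN_P(f,g)=(f|Pg)+\WW[f,g].
\]
Orthogonal elements of $\cH$ give independent variables. By \eqref{eq:ft}, wave packets whose balls $B(p,t)$ are pairwise disjoint therefore have independent errors. Moreover
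\begin{equation}\label{eq:var}
\EE|\WW[f_{y,p,t},f_{y,p,t}]|^2\simeq|p|^{4\beta}\qquad\text{for }1\le t\le|p|/2 .
\end{equation}

We shall integrate measurements in $y$, or in $(y,p)$, against continuous weights with compact support. The map $(y,p,t)\mapsto[f_{y,p,t},f_{y,p,t}]$ is continuous into $\cH$. Hence the errors of a fixed, sufficiently fine sequence of Riemann sums converge almost surely to $\WW T$, where $T$ is the corresponding integral in $\cH$. The integral of the measurements is defined as the limit of these sums. It is a function of countably many measurements, and the exceptional event does not depend on $P$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
For large $N$, the cubes of side $2N$ in $E$ centred at the points of $\Lambda_N$ cover the set of $\xi\in E$ with $2R_N\le|\xi|\le R_N^2/2$ and $|\xi/|\xi|-\xi_0|\le1/(2N)$. The integral of $|\xi|^{-k}$ over this set is comparable to $N^{1-k}\log R_N$. Therefore
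\begin{equation}\label{eq:SN}
S_N\gtrsim N^{-k}N^{1-k}\log R_N=N^2 .
\end{equation}

Let $s_*=2\beta-k/2$, and let $Z_p$ be the error of $\cN_{P_j}(f_{x_0,p,N})$. It depends neither on $P$ nor on $j$. For fixed $N$ the variables $|p|^{-k-s_*}Z_p$ with $p\in\Lambda_N$ are independent, and by \eqref{eq:var} their variances are comparable to $|p|^{-k}$. Arrange them by increasing $|p|$, and let $M_N$ be the largest modulus of their partial sums. Doob's inequality gives $\EE M_N^2\lesssim S_N$. By \eqref{eq:SN}, $\sum_N\EE(M_N/S_N)^2<\infty$, so $M_N/S_N\to0$ almost surely.

For $s\ge s_*$ the factors $|p|^{s_*-s}$ lie in $(0,1]$ and do not increase with $|p|$. Summation by parts gives
\[
\sup_{s\ge s_*}\Big|\frac1{S_N}\sum_{p\in\Lambda_N}|p|^{-k-s}Z_p\Big|\le\frac{M_N}{S_N}.
\]
Together with Lemma~\ref{lem:signal}, this shows that on the event $M_N/S_N\to0$,
\[
A_{N,j}(s)=\Big(\frac1{S_N}\sum_{p\in\Lambda_N}|p|^{-k}|p|^{m_j-s}\Big)\big(a_j(x_0,\xi_0)+O(1/N)\big)+o(1).
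\]
The first factor is at most $R_N^{m_j-s}$ if $s>m_j$, equals $1$ if $s=m_j$, and is at least $R_N^{m_j-s}$ if $s<m_j$. This proves (a).

For (b) we only assume $a\in S^m_{\rho,\delta}$ with $\rho>0$. By \eqref{eq:signal}, the $\ell$-th derivative of $r\mapsto(f_{x_0,r\xi_0,2}|Pf_{x_0,r\xi_0,2})$ is $O(r^{m-\rho\ell})$. So for all large $\ell$ the signal contributes $O(n^{2\beta-1})$ to $\Delta^\ell u_n$. The errors of the $u_n$ are independent. Hence the error $Z_{\ell,n}$ of $\Delta^\ell u_n$ has variance comparable to $n^{4\beta}$, and the variables $Z_{\ell,n}$ with $n\in(\ell+1)\NN$ are independent. By the two Borel--Cantelli lemmas, almost surely and for every $\ell$, we have $|Z_{\ell,n}|\le n^{2\beta}\log n$ for all large $n$ and $|Z_{\ell,n}|\ge n^{2\beta}$ for infinitely many $n$. The upper limit in (b) thus equals $2\beta$ for all large $\ell$.
\end{proof}

When the centre moves, averaging over it reduces the variance further.

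\begin{proof}[Proof of Theorem~\ref{thm:3}(a)]
Let $\cS_N$ consist of the pairs in $\cS$ with $|p|\ge N$ and $|p/|p|-\xi_0|\le1/N$. Take $N$ so large that $3t\le|p|/2$ on $\cS_N$. Since $t/|p|\to0$ as $|p|\to\infty$, the balls of $\cS_N$ cover all but a bounded part of $U\cap V$ for some open cone $V\ni\xi_0$. By \eqref{eq:test}, finitely many of them cover a compact set on which $\br\xi^{2m_j-4\beta}$ has integral at least $N^{d+2}$. Vitali's covering lemma gives a finite set $\cS_N'\subset\cS_N$ whose balls are disjoint and whose tripled balls cover that compact set. Consequently
\[
I_N:=\sum_{(p,t)\in\cS_N'}t^d|p|^{2m_j-4\beta}\gtrsim N^{d+2}.
\]
Take $0\le\phi\in C_c^\infty(\RR^d)$ with integral $1$, put $\phi_N(y)=N^d\phi(N(y-x_0))$, and form
\[
\frac1{I_N}\sum_{(p,t)\in\cS_N'}t^d|p|^{m_j-4\beta}\int\phi_N(y)\,\cN_{P_j}(f_{y,p,t})\,\dd y .
\]
Its signal tends to $a_j(x_0,\xi_0)$ by Lemma~\ref{lem:signal}. By \eqref{eq:ft}, the error of the integral is $\WW T_{p,t}$, where
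\[
T_{p,t}(\xi,\zeta)=(2\pi)^{d/2}\widehat\phi_N(\zeta-\xi)\,t^{-d}\,\widehat\chi\Big(\frac{\xi-p}t\Big)\widehat\chi\Big(\frac{\zeta-p}t\Big).
\]
These functions have disjoint supports, and $\norm{T_{p,t}}_\cH^2\lesssim N^dt^{-d}|p|^{4\beta}$. The total error therefore has variance $O(N^d/I_N)=O(N^{-2})$. This is summable, so the error tends to zero almost surely.
\end{proof}

Without homogeneity, different dyadic ranges of frequencies are unrelated. We then estimate the symbol separately on each box of phase space on which it varies slowly.

\begin{proof}[Proof of Theorem~\ref{thm:4}(a)]
Let $\gamma=1/\lambda$, $f_{y,p}=f_{y,p,|p|^\gamma}$ and $b=\cB a$. By \eqref{eq:signal} and Lemma~\ref{lem:B}, $b$ is the signal of $\vartheta(p)\cN_P(f_{y,p})$ and belongs to $S^m_{\rho,\delta}$.

\textit{Step 1: local Fourier series.} Choose real functions $\psi\in C_c^\infty(\RR^d\setminus\{0\})$ and $\omega\in C_c^\infty((-\pi,\pi)^{2d})$ with
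\[
\sum_{n\ge1}\psi(2^{-n}p)^2=1\ \text{ for }|p|\ge2,\qquad\sum_{\nu\in\ZZ^{2d}}\omega(w-\nu)^2=(2\pi)^{-2d}.
\]
For $\iota=(n,\nu,l)\in\NN\times\ZZ^{2d}\times\ZZ^{2d}$ write $R=2^n$ and $w=(R^\delta y,R^{-\rho}p)$, and set
\[
\Phi_\iota(y,p)=\psi(p/R)\,\omega(w-\nu)e^{il\cdot w},\qquad c_\iota=R^{(\delta-\rho)d}\iint b\,\overline{\Phi_\iota}\,\dd y\,\dd p .
\]
As a function of $w$, the product $b\,\psi(p/R)\,\omega(w-\nu)$ has all its derivatives $O(R^m)$. Expanding it in a Fourier series, we get
\begin{equation}\label{eq:coef}
b=\sum_\iota c_\iota\Phi_\iota,\qquad|c_\iota|\le C_LR^m\br l^{-L}\quad\text{for every }L .
\end{equation}
Conversely, any coefficients with these bounds define an element of $S^m_{\rho,\delta}$, because the supports indexed by $(n,\nu)$ have bounded overlap. If the bounds carry an extra factor $\log(2+n+|\nu|)$, the sum lies in $\Sigma^{m'}_{\rho,\delta}$ for every $m'>m$, since $|\nu|\lesssim R\br y$ on the support of $\Phi_\iota$.

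\textit{Step 2: the error of a coefficient.} Put $\Phi=R^{(\delta-\rho)d}\vartheta\overline{\Phi_\iota}$, so that $\norm\Phi_{L^2}^2\lesssim R^{(\delta-\rho)d}$. The measurements provide
\[
\iint\Phi(y,p)\,\cN_P(f_{y,p})\,\dd y\,\dd p=c_\iota+Z_\iota,
\]
where $Z_\iota=\WW T$ and $T=\iint\Phi(y,p)[f_{y,p},f_{y,p}]\,\dd y\,\dd p$. Let $\widehat\Phi$ be the Fourier transform of $\Phi$ in $y$. By \eqref{eq:ft} and the Cauchy--Schwarz inequality,
\[
|T(\xi,\zeta)|^2\lesssim R^{-\gamma d}\int_{|p-\xi|\le CR^\gamma}|\widehat\Phi(\zeta-\xi,p)|^2\,\dd p .
\]
Integrating in $\zeta$ and then in $\xi$ gives $\norm T_{L^2}\lesssim\norm\Phi_{L^2}$. On the support of $T$ we have $\br\xi\simeq\br\zeta\simeq R$. Hence $\EE|Z_\iota|^2\lesssim R^{2\mu_*}$.

\textit{Step 3: thresholding.} Let $\tau_\iota=R^{\mu_*}\log(2+n+|\nu|+|l|)$. By Step 2 the probabilities $\PP\{|Z_\iota|>\tau_\iota/2\}$ are summable. So, on an event of probability one that does not depend on $P$, we have $|Z_\iota|\le\tau_\iota/2$ for all but finitely many $\iota$. Define
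\[
\widetilde c_\iota=\begin{cases}c_\iota+Z_\iota&\text{if }|c_\iota+Z_\iota|>\tau_\iota,\\0&\text{otherwise,}\end{cases}\qquad\widetilde b=\sum_\iota\widetilde c_\iota\Phi_\iota .
\]
Suppose that $|Z_\iota|\le\tau_\iota/2$. In the first case $|\widetilde c_\iota-c_\iota|\le\tau_\iota/2\le|c_\iota|$. In the second case $|\widetilde c_\iota-c_\iota|=|c_\iota|\le2\tau_\iota$. Thus, for $0<\theta<1$,
\[
|\widetilde c_\iota-c_\iota|\le\min(|c_\iota|,2\tau_\iota)\le|c_\iota|^\theta(2\tau_\iota)^{1-\theta}.
\]
By \eqref{eq:coef}, the last quantity is $O\big(R^{\theta m+(1-\theta)\mu_*}\log(2+n+|\nu|)\br l^{-L}\big)$ for every $L$. The exceptional indices contribute a function in $C_c^\infty(\RR^{2d})$. As $\theta$ can be taken arbitrarily small, Step 1 yields
\[
\widetilde b\in S^m_{\rho,\delta},\qquad\widetilde b-b\in\Sigma^\mu_{\rho,\delta}\quad\text{for all }\mu>\mu_* .
\]

\textit{Step 4: inverting $\cB$.} By Lemma~\ref{lem:B} there is a least integer $M\ge1$ with $\cD^M\widetilde b\in S^{\mu_*}_{\rho,\delta}$. Define $\widetilde a=\sum_{0\le i<M}\cD^i\widetilde b$, which belongs to $S^m_{\rho,\delta}$. The difference $e=\widetilde a-a$ satisfies $\cB e=\widetilde b-b-\cD^M\widetilde b\in\Sigma^\mu_{\rho,\delta}$. Finally
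\[
e=\sum_{0\le i<M'}\cD^i\cB e+\cD^{M'}e,
\]
and for large $M'$ every term on the right lies in $\Sigma^\mu_{\rho,\delta}$, again by Lemma~\ref{lem:B}.
\end{proof}

\section{Hiding a signal in the noise}\label{sec:hide}

For a measurable kernel $K$ on $\RR^{2d}$ set
\[
\norm K_*^2=\iint|K(\xi,\zeta)|^2\br\xi^{-2\beta}\br\zeta^{-2\beta}\,\dd\xi\,\dd\zeta .
\]
If this is finite, then $K^\sharp=\overline K\br\xi^{-2\beta}\br\zeta^{-2\beta}$ belongs to $\cH$, has norm $\norm K_*$, and satisfies $(K^\sharp|T)_\cH=\iint KT$ for all $T\in\cH$.

\begin{lemma}\label{lem:CM}
Suppose that $\norm K_*<\infty$ and that $(f|Qg)=\iint K[f,g]$ for all pairs $(f,g)$ in some family. Then, for every $P$, the restrictions of $\cN_P$ and $\cN_{P+Q}$ to that family have mutually absolutely continuous laws.
\end{lemma}

\begin{proof}
Let $H\in\cH$. The Cameron--Martin theorem \cite[Section 2.4]{B} states that the process $\{\WW T+(H|T)_\cH\}_{T\in\cH}$ has the same law under $\PP$ as $\{\WW T\}_{T\in\cH}$ has under the probability $\exp(2\re\WW H-\norm H_\cH^2)\,\dd\PP$. This density is positive. Take $H=K^\sharp$.
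\end{proof}

If $Q$ has symbol $\phi(x)h(\xi)$ with $\phi\in L^2$, Plancherel's theorem gives
\begin{equation}\label{eq:kernel}
(f|Qg)=\iint K_{\phi,h}[f,g],\qquad K_{\phi,h}(\xi,\zeta)=(2\pi)^{-d/2}\widehat\phi(\xi-\zeta)h(\zeta).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:2}(a) and~\ref{thm:3}(b)]
Let $U\subset\RR^d$ be open, and suppose that $\int_{U\cap V}\br\zeta^{2\mu-4\beta}\,\dd\zeta<\infty$ for an open cone $V\ni\xi_0$. Take $\phi\in C_c^\infty$ with $\phi(x_0)=1$, and $h$ homogeneous of order $\mu$ and supported in $V$, with $h(\xi_0)=1$. Put $K=K_{\phi,h}\mathbf 1_U(\zeta)$. Since $\br\xi^{-2\beta}\lesssim\br\zeta^{-2\beta}\br{\xi-\zeta}^{2|\beta|}$,
\[
\norm K_*^2\lesssim\int_{U\cap V}\br\zeta^{2\mu-4\beta}\,\dd\zeta<\infty .
\]
By \eqref{eq:kernel} and Lemma~\ref{lem:CM}, the order $\mu$ is hidden from all the measurements $\cN_P(f,g)$ in which $\widehat g$ vanishes outside $U$. With $\mu=m_j$ this contains Theorem~\ref{thm:3}(b). With $U=\RR^d$ it gives Theorem~\ref{thm:2}(a).
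\end{proof}

We turn to Theorem~\ref{thm:2}(b). Let $\chi$ be radial, hence real, and let $k<d$. Rigid motions act isometrically on $\cH$, so we may assume that
\[
x_0=0,\qquad\xi_0=e_1,\qquad E=\RR^k\times\{0\}.
\]
In particular $e_d\perp E$. Write $f_{p,t}=f_{0,p,t}$; its Fourier transform is real. The signal produced by a locally integrable kernel $K$ is
\[
\cR K(p,t)=\iint K(\xi,\zeta)\widehat f_{p,t}(\xi)\widehat f_{p,t}(\zeta)\,\dd\xi\,\dd\zeta .
\]
Split $\xi=\xi_E+\xi_\perp$ along $E\oplus E^\perp$, and put
\[
Y=(\xi_E-\zeta_E,\ \xi_\perp,\ -\zeta_\perp)\in\RR^{2d-k}.
\]
The change of variables $(\xi,\zeta)\mapsto(\xi_E,Y)$ preserves Lebesgue measure. The kernel $K_{\phi,h}$ is spread along the $d$-dimensional diagonal $\xi=\zeta$. We shall replace it, without changing its signal, by a kernel concentrated near the $k$-dimensional subspace $Y=0$. The next lemma supplies the building blocks.

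\begin{lemma}\label{lem:G}
There are a function $g(t)=t^dg_0(t)$, with $g_0$ in the Schwartz class and $\int_0^\infty g(t)\,\dd t/t=1$, a constant $C_0\ge1$, and a smooth function $G_\sigma(\xi,\zeta)$ on $\CC\times\RR^{2d}$, entire in $\sigma$, such that
\begin{gather}
\cR G_\sigma(p,t)=e^{-\sigma p_1}g(t)\qquad\text{for all }p\in E,\ t>0,\label{eq:G1}\\
|G_\sigma(\xi,\zeta)|\lesssim\exp\big(-\xi_1\re\sigma+C_0|\sigma||\xi_d|\big)\br Y^{-2d}.\label{eq:G2}
\end{gather}
\end{lemma}

\begin{proof}
For $X=(v,x',y')\in E\times E^\perp\times E^\perp$ write $x=v+x'$ and $y=v+y'$. Then $X\cdot Y=x\cdot\xi-y\cdot\zeta$. The function $X\mapsto\int_0^\infty t^{d-1}\chi(tx)\chi(ty)\,\dd t$ is continuous near $X_0=(0,e_d,e_d)$ and positive at $X_0$. So there is a smooth real function $\alpha$, supported in $|X-X_0|<1/4$, for which
\[
g(t)=t^d\int\alpha(X)\chi(tx)\chi(ty)\,\dd X
\]
has the required properties. Put $W=x_d^2-2i\sigma x_1+\sigma^2$ and
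\begin{equation}\label{eq:Gdef}
G_\sigma(\xi,\zeta)=\frac{e^{-\sigma\xi_1}}{(2\pi)^d}\int\alpha(X)\,e^{-ix_d\xi_d}\cos(\xi_d\sqrt W)\,e^{iX\cdot Y}\,\dd X .
\end{equation}
This is entire in $\sigma$, because the cosine is even. Equivalently,
\[
G_\sigma(\xi,\zeta)=\frac1{2(2\pi)^d}\sum_\pm\int\alpha(X)e^{iz^\pm\cdot\xi-iy\cdot\zeta}\,\dd X,
\]
where $z^\pm=(x_1+i\sigma,x_2,\dots,x_{d-1},\pm\sqrt W)$. These complex vectors satisfy
\[
z^\pm\cdot z^\pm=x\cdot x,\qquad(z^\pm-y)\cdot p=i\sigma p_1\quad\text{for }p\in E .
\]
Since $\widehat\chi$ is radial and compactly supported, $\chi$ extends to an entire function on $\CC^d$ that depends only on $z\cdot z$. Hence $\chi(tz^\pm)=\chi(tx)$. Now \eqref{eq:G1} follows from
\[
\int e^{iz\cdot\xi}\widehat f_{p,t}(\xi)\,\dd\xi=(2\pi t)^{d/2}e^{iz\cdot p}\chi(tz),\qquad z\in\CC^d,
\]
applied with $z=z^\pm$ and with $z=-y$.

To prove \eqref{eq:G2}, suppose first that $|\sigma|\ge1/10$. The function $e^{-ix_d\xi_d}\cos(\xi_d\sqrt W)$ is entire in $(x_1,x_d)$. For complex $|x_1|,|x_d|\le3$ it is bounded by $e^{(6+|\sigma|)|\xi_d|}\le e^{61|\sigma||\xi_d|}$. By Cauchy's inequalities its derivatives of order at most $2d$ obey the same bound on the support of $\alpha$, up to a constant. Integration by parts in \eqref{eq:Gdef} gives \eqref{eq:G2}.

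Suppose next that $|\sigma|\le1/10$. Then $\re W>1/2$ on the support of $\alpha$, and the principal root can be written as
\[
\sqrt W=x_d+\sigma\psi,\qquad\psi=\frac{\sigma-2ix_1}{x_d+\sqrt W}.
\]
The function $\psi$ and each of its derivatives in $X$ are bounded uniformly in $\sigma$. The integral in \eqref{eq:Gdef} equals
\[
\frac12\sum_\pm\int\alpha(X)e^{\pm i\sigma\xi_d\psi}e^{iX\cdot Y^\pm}\,\dd X,
\]
where $Y^\pm$ is $Y$ with $\xi_d$ replaced by $\pm\xi_d$. The derivatives of order at most $2d$ of $\alpha e^{\pm i\sigma\xi_d\psi}$ are $O(e^{C|\sigma||\xi_d|})$. Since $|Y^\pm|=|Y|$, integration by parts gives \eqref{eq:G2} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(b)]
Let $\cS$ be the set of pairs $(p,t)$ in the statement, and let $\cU$ be the union of the sets $B(p,t)\times B(p,t)$ over $\cS$. Since $\lambda_0>1$, we can fix $r\ge3$ so large that $t\le(|p|+r)/(8C_0)$ on $\cS$. For $\xi\in B(p,t)$ we then have $\xi_1+r\ge\frac38(|p|+r)$ and $|\xi_d|\le t$. Therefore
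\begin{equation}\label{eq:geom}
C_0|\xi_d|\le\tfrac12(\xi_1+r),\qquad\xi_1+r\simeq\br{\xi_E}\simeq\br\xi\simeq\br\zeta\qquad\text{on }\cU,
\end{equation}
the last four quantities being all comparable to $\br p$.

\textit{Step 1: a family of observables with explicit signals.} Define
\[
\phi(x)=\int_0^{1/|x|}g(s)\,\frac{\dd s}s,\qquad w(\tau)=\int_{|z|\le\tau}\chi(z)^2\,\dd z .
\]
Since $g$ and its derivatives decrease rapidly, $\phi$ is smooth at the origin and $\phi(0)=1$. It is radial, has bounded derivatives and is $O(|x|^{-d})$, so it lies in $L^2$. Also $0\le w(\tau)\lesssim\min(1,\tau^d)$. The substitution $s=t/\tau$ and Fubini's theorem give
\begin{equation}\label{eq:F}
F(t):=(f_{p,t}|\phi f_{p,t})=\int\phi(z/t)\chi(z)^2\,\dd z=\int_0^\infty g(t/\tau)w(\tau)\,\frac{\dd\tau}\tau .
\end{equation}

For $\nu\in\RR$, the function $h_\nu(\zeta)=(\zeta_1+r+i\zeta_d)^\nu$ is harmonic in the half-space $\zeta_1>-r$, which contains the balls of $\cS$. The signal $\cR K_{\phi,h_\nu}(p,t)$ is the integral of $h_\nu$ against $(2\pi)^{-d/2}\widehat f_{p,t}\,(\widehat\phi*\widehat f_{p,t})$. This weight is radial about $p$, is supported in $B(p,t)$ and has integral $F(t)$. By the mean value property,
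\begin{equation}\label{eq:mean}
\cR K_{\phi,h_\nu}(p,t)=(p_1+r)^\nu F(t)\qquad\text{on }\cS .
\end{equation}

\textit{Step 2: the same signals from kernels of finite norm.} Let $\nu<2\beta-k/2$. For $\tau>0$ put
\[
G_{\sigma,\tau}(\xi,\zeta)=e^{-\sigma r}\tau^{-d}G_{\sigma\tau}(\xi/\tau,\zeta/\tau).
\]
Since $\tau^{d/2}\widehat f_{p,t}(\tau\xi)=\widehat f_{p/\tau,t/\tau}(\xi)$, the identity \eqref{eq:G1} gives
\begin{equation}\label{eq:scaled}
\cR G_{\sigma,\tau}(p,t)=e^{-\sigma(p_1+r)}g(t/\tau).
\end{equation}
Fix an integer $n>\max(\nu,0)$ and define
\[
K_\nu=\frac{\mathbf 1_\cU}{\Gamma(n-\nu)}\int_0^\infty\!\!\int_0^\infty(-\partial_\sigma)^nG_{\sigma,\tau}\;\sigma^{n-\nu-1}\,\dd\sigma\;w(\tau)\,\frac{\dd\tau}\tau .
\]
By \eqref{eq:G2} and \eqref{eq:geom}, on $\cU$ and for complex $\sigma$,
\[
|G_{\sigma,\tau}|\lesssim\exp\big((\xi_1+r)(-\re\sigma+|\sigma|/2)\big)\,\tau^{-d}\br{Y/\tau}^{-2d}.
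\]
Cauchy's inequality on the circle of radius $1/(\xi_1+r)$ around a point $\sigma>0$ then yields
\[
|\partial_\sigma^nG_{\sigma,\tau}|\lesssim(\xi_1+r)^ne^{-\sigma(\xi_1+r)/2}\,\tau^{-d}\br{Y/\tau}^{-2d}.
\]
Consequently
\begin{equation}\label{eq:Kbound}
|K_\nu|\lesssim\mathbf 1_\cU\,\br{\xi_E}^\nu J(Y),\qquad J(Y)=\int_0^\infty\tau^{-d}\br{Y/\tau}^{-2d}w(\tau)\,\frac{\dd\tau}\tau,
\end{equation}
and this remains true with absolute values inside the integrals defining $K_\nu$. By Minkowski's inequality,
\[
\norm J_{L^2(\RR^{2d-k})}\lesssim\int_0^\infty\tau^{-k/2}\min(1,\tau^d)\,\frac{\dd\tau}\tau<\infty .
\]
It follows from \eqref{eq:geom} and \eqref{eq:Kbound} that
\[
\norm{K_\nu}_*^2\lesssim\norm J_{L^2}^2\int_E\br{\xi_E}^{2\nu-4\beta}\,\dd\xi_E<\infty .
\]
As $J$ is locally integrable, Fubini's theorem lets us compute $\cR K_\nu$ under the integral signs. From \eqref{eq:scaled}, \eqref{eq:F} and \eqref{eq:mean} we obtain
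\begin{equation}\label{eq:same}
\cR K_\nu=(p_1+r)^\nu F(t)=\cR K_{\phi,h_\nu}\qquad\text{on }\cS .
\end{equation}

\textit{Step 3: passing to a homogeneous symbol.} Let $\mu<2\beta-k/2$. Choose a homogeneous symbol $h(\zeta)$ of order $\mu$ that equals $(\zeta_1+i\zeta_d)^\mu$ where $\zeta_1\ge|\zeta|/4$ and $|\zeta|\ge1/2$. Let $Q$ have symbol $q(x,\xi)=\phi(x)h(\xi)$. Then $q$ is homogeneous of order $\mu$ and $q(0,e_1)=1$.

Outside a bounded set, the balls of $\cS$ lie in the cone $\zeta_1\ge|\zeta|/4$. So the binomial series shows that on their union
\[
e:=h-\sum_{l=0}^{d-1}\binom\mu l(-r)^lh_{\mu-l}=O(\br\zeta^{\mu-d}).
\]
Put
\[
K=\sum_{l=0}^{d-1}\binom\mu l(-r)^lK_{\mu-l}+\mathbf 1_\cU K_{\phi,e}.
\]
By \eqref{eq:geom},
\[
\norm{\mathbf 1_\cU K_{\phi,e}}_*^2\lesssim\norm\phi_{L^2}^2\int_{\RR^d}\br\zeta^{2\mu-4\beta-2d}\,\dd\zeta<\infty,
\]
and hence $\norm K_*<\infty$. By \eqref{eq:same} and \eqref{eq:kernel}, $\cR K(p,t)=(f_{p,t}|Qf_{p,t})$ for all $(p,t)\in\cS$. Lemma~\ref{lem:CM} finishes the proof.
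\end{proof}

It remains to show that the critical order is out of reach for general symbols. For this we use infinitely many perturbations with random amplitudes.

\begin{proof}[Proof of Theorem~\ref{thm:4}(b)]
Choose $\phi$ and $h$ with $\widehat\phi,h\in C_c^\infty(B(0,1/4))$ and $\phi(0)=h(0)=1$. For $n\ge1$ and $R=4^n$ let
\[
q_n(x,\xi)=R^{\mu_*}\phi\big(R^\delta(x-x_0)\big)\,h\big(R^{-\rho}(\xi-Re_1)\big).
\]
The corresponding kernels $K_n$ in \eqref{eq:kernel} have disjoint supports, on which $\br\xi\simeq\br\zeta\simeq R$. So the elements $H_n=K_n^\sharp$ of $\cH$ are orthogonal, and
\[
\norm{H_n}_\cH^2\simeq R^{2\mu_*-4\beta+(\rho-\delta)d}=1 .
\]
Let $\theta_1,\theta_2,\dots$ be complex Gaussian variables of variance one, independent of each other and of $\WW$. Almost surely $\theta_n=O(n)$, and then $a=\sum_n\theta_nq_n$ belongs to $S^m_{\rho,\delta}$, because $m>\mu_*$. The measurements of this random observable are
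\[
\cN_P(f,g)=\sum_n\theta_n(H_n|[f,g])_\cH+\WW[f,g].
\]

Set $v_n=(1+\norm{H_n}_\cH^2)^{-1}$ and $\eta_n=v_n(\theta_n-\WW H_n)$. A direct computation gives
\[
\EE\big(\overline{\eta_n}\,\cN_P(f,g)\big)=0,\qquad\EE(\overline{\eta_n}\eta_{n'})=\EE(\overline{\eta_n}\theta_{n'})=v_n\mathbf 1_{n=n'} .
\]
All these variables are jointly complex Gaussian. Hence the $\eta_n$ are independent, their variances are bounded below, and the sequence $(\eta_n)$ is independent of the family formed by the measurements and the variables $\theta_n-\eta_n$. Since $a(x_0,Re_1)=R^{\mu_*}\theta_n$, we can write
\[
R^{-\mu_*}(a-\widetilde a)(x_0,Re_1)=\eta_n+V_n,
\]
where the sequence $(V_n)$ is independent of $(\eta_n)$.

Fix $M>0$. Conditionally on $(V_n)$, the events $|\eta_n+V_n|>M$ are independent. By symmetry each has probability at least $\frac12\PP\{|\eta_n|>M\}$, which is bounded below uniformly in $n$. Therefore $\sup_n|\eta_n+V_n|=\infty$ almost surely. By Fubini's theorem, almost every realization of $(\theta_n)$ gives a symbol $a\in S^m_{\rho,\delta}$ with the stated property.
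\end{proof}

\begin{thebibliography}{9}

\bibitem{AN} K. Abraham and R. Nickl, \emph{On statistical Calder\'on problems}, Math. Stat. Learn. \textbf{2} (2019); arXiv:1906.03486.

\bibitem{B} V. I. Bogachev, \emph{Gaussian measures}, Mathematical Surveys and Monographs 62, American Mathematical Society, 1998.

\bibitem{C} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{CG} P. Caro and A. Garc\'ia, \emph{The Calder\'on problem with corrupted data}, Inverse Problems \textbf{33} (2017); arXiv:1701.02244.

\bibitem{CLLZ} P. Caro, R.-Y. Lai, Y.-H. Lin and T. Zhou, \emph{Boundary determination of electromagnetic and Lam\'e parameters with corrupted data}, arXiv:1903.03524.

\bibitem{CM} P. Caro and C. J. Mero\~no, \emph{The observational limit of wave packets with noisy measurements}, SIAM J. Math. Anal. \textbf{52} (2020); arXiv:1909.11394.

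\bibitem{CS} J. Chen and D. Sanz-Alonso, \emph{Convergence rates for learning pseudo-differential operators}, arXiv:2601.04473.

\bibitem{DJ} D. L. Donoho and I. M. Johnstone, \emph{Ideal spatial adaptation by wavelet shrinkage}, Biometrika \textbf{81} (1994), 425--455.

\bibitem{LPP} N. Lev, R. Peled and Y. Peres, \emph{Separating signal from noise}, Proc. Lond. Math. Soc. \textbf{110} (2015); arXiv:1312.6843.

\end{thebibliography}

\end{document}
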